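\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\def\Cmax{C_{\max}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}

\title{The threshold for avoiding a giant component online}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\bigskip

Achlioptas asked how long a giant component can be avoided by a player who is offered $r$ random edges in each round and must keep one of them. We prove that this game has a single critical time $t_r$. After it, every strategy produces a component of linear size. Before it, the best possible order of the largest component is $(\ln n)^{1/\log_2(2r)}$, which is $\sqrt{\ln n}$ for two choices. The constant $t_r$ is computable, and $1-t_r=e^{-(1+o(1))r}$. The proof combines the local limit of the game with a thinning procedure that applies to an arbitrary strategy.

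\section{Introduction}

\subsection{The model}
Fix an integer $r\ge2$, and set
\[q=2r-1,\qquad a=\log_2(2r).\]
The game starts from the empty graph $G_0$ on $\{1,\dots,n\}$. Let $\pi$ be the uniform law on the set $\Omega$ of the $n^2$ ordered pairs of vertices. In each round the player receives an \emph{offer}, made of $r$ independent pairs of law $\pi$, and adds one of them to the graph as an edge. The choice may depend on the offer, on the past and on private randomness, but not on later offers. A \emph{strategy} prescribes these choices for every $n$.

The graph after $i$ rounds is $G_i$, and $G_{tn}$ stands for $G_{\lfloor tn\rfloor}$. The $\sigma$-algebra $\F_i$ is generated by the first $i$ offers and choices. We write $\Cmax(G)$ for the size of the largest component of $G$, and $N_{\ge k}(G)$ for the number of vertices in components of size at least $k$. An event holds a.a.s.\ if its probability tends to $1$ as $n\to\infty$.

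\begin{rem}
Offering uniform edges of the complete graph changes neither $t_r$ nor Theorems \ref{main} and \ref{lower}. The expected number of rounds containing a loop is bounded. A player of our game can keep the loop in these rounds, and a player of the other game can simulate them.
\end{rem}

\subsection{Context}
Keeping the first pair of each offer gives the Erd\H{o}s--R\'enyi process, whose giant component appears after $n/2$ rounds. For $r=2$, Bohman and Frieze \cite{BF} delayed it to $0.535n$ rounds. Spencer and Wormald \cite{SW} kept all components of size $O(\ln n)$ for $0.829n$ rounds, while Bohman, Frieze and Wormald \cite{BFW} showed that no strategy survives $0.965n$ rounds. When all offers are known in advance, Bohman and Kim \cite{BK} found an exact threshold, near $0.977n$, below which the components can be kept of size $n^{1-\eps}$. As far as we know, no such result was available for the online game. In particular, it was not known whether asking for components of size $O(\ln n)$ rather than $o(n)$ shortens the game.

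Particular strategies are better understood. Bounded-size rules have a transition of Erd\H{o}s--R\'enyi type, with subcritical components of logarithmic size \cite{SW,RW17}. This picture does not extend to all rules: Riordan and Warnke \cite{RW15} give examples in which the susceptibility, that is, the mean size of the component of a random vertex, diverges linearly many rounds before the giant appears. We show that optimal play has no such intermediate phase.

Our approach has points in common with Mercier's study of the random graph with a forbidden degree \cite{Mer}. There, the existence of a giant is read off the local limit by going back from time $t$ to time $t-\eps$, thinning the graph by a percolation, and sprinkling the remaining edges. In a separate argument, the sum of the squared component sizes is bounded through its drift and an inequality between moments. We apply similar ideas to a process whose rule is unknown.

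\subsection{Difficulties to overcome}
\begin{enumerate}
\item \emph{Generality.} A good strategy need not be given by a formula, and may change completely with $n$.
\item \emph{Locality.} The local limit only sees components of bounded size. It does not tell a largest component of size $\ln n$ from one of size $n/\ln n$.
\item \emph{Stability.} One cannot simply overrule a strategy whenever it enlarges a big component. Another edge must then be kept, and the strategy promises nothing about the resulting graph.
\end{enumerate}

\subsection{Results}

\begin{thm}\label{main}
There is a constant $t_r\in[\frac12,1]$ with the following properties.
\begin{enumerate}
\item If $t<t_r$, there are a constant $A$ and a strategy such that a.a.s.\ $\Cmax(G_{tn})\le A(\ln n)^{1/a}$.
\item If $t>t_r$, there is $\eta>0$ such that, for every strategy, a.a.s.\ $\Cmax(G_{tn})\ge\eta n$.
\end{enumerate}
\end{thm}

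\begin{thm}\label{lower}
For every $t>0$ there is $b>0$ such that, for every strategy, a.a.s.\ $\Cmax(G_{tn})\ge b(\ln n)^{1/a}$.
\end{thm}
With two choices, the optimal order of the largest component therefore jumps from $\sqrt{\ln n}$ to $n$ at $t_2$. The main step is that a sufficiently small giant can be removed altogether, at a small cost in time.

\begin{thm}\label{improve}
There is $C=C(r)$ such that the following holds for $0<\eps<t\le2$. If some strategy a.a.s.\ satisfies $\Cmax(G_{tn})\le\exp(-C\eps^{-r})\,n$, then some strategy a.a.s.\ satisfies $\Cmax(G_{(t-\eps)n})=O((\ln n)^{1/a})$.
\end{thm}
The hypothesis can be checked on components of bounded size. In Section \ref{seclocal} we define a function $\theta$ through finite-dimensional control problems that describe these components.

\begin{thm}\label{local}
For every $t\ge0$, the infimum of $\E\,\Cmax(G_{tn})/n$ over all strategies converges to $\theta(t)$. Moreover $t_r=\sup\{t:\theta(t)=0\}$, and there is an algorithm that computes $t_r$ to any prescribed accuracy.
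\end{thm}
The algorithm is not practical, and we obtain neither a closed form nor new digits for $t_2$. For many choices we can locate the threshold.

\begin{thm}\label{many}
As $r\to\infty$, $1-t_r=e^{-(1+o(1))r}$.
\end{thm}

Theorem \ref{lower} is proved in Section \ref{secforced}, Theorem \ref{improve} in Section \ref{secimprove}, Theorems \ref{main} and \ref{local} in Section \ref{seclocal}, and Theorem \ref{many} in Section \ref{secmany}.

\section{Some components cannot be avoided}\label{secforced}

Both arguments of this section count rounds in which all $r$ pairs are bad for the player. The first is the sprinkling argument of \cite[Lemma 4]{RW12}.

\begin{lem}\label{sprinkle}
Fix an integer $k\ge1$ and $u>0$, and let $\ell\ge 2^{r+1}n/(ku^q)$. For every strategy and every $m=m(n)$,
\[\P\bigl(N_{\ge k}(G_m)\ge un\text{ and }\Cmax(G_{m+\ell})<un/2\bigr)\to0.\]
\end{lem}
\begin{proof}
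Condition on $\F_m$. Let $W$ be the set counted by $N_{\ge k}(G_m)$, and assume that $|W|=wn$ with $w\ge u$. At most $wn/k$ components meet $W$. While $\Cmax<un/2$, a uniform pair joins two vertices of $W$ from distinct components with probability at least $w^2/2$. If all $r$ pairs do so, the number of components meeting $W$ decreases. Since $\ell(w^2/2)^r\ge2wn/k$, the Chernoff bound shows that $\Cmax<un/2$ persists for $\ell$ rounds with probability at most $e^{-un/(4k)}$.
\end{proof}

The second proceeds in phases, as is usual when forcing a fixed subgraph (compare \cite{KLS}).

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume $t\le1$. Set $c=t/(4\cdot8^r)$, $u_0=1$ and $u_{j+1}=cu_j^{2r}$, so that $u_j\ge c^{(2r)^j}=c^{2^{ja}}$. Let $J$ be the largest integer with $c^{2^{Ja}}\ge n^{-1/2}$. Then $2^J=\Theta((\ln n)^{1/a})$.

For $0\le j<J$ put $k=2^j$, and let phase $j$ consist of $\lfloor tn/(2k)\rfloor$ rounds. The phases use at most $tn$ rounds in total. Assume that $N_{\ge k}\ge u_jn$ when phase $j$ starts. While $N_{\ge2k}<u_{j+1}n$, at least $u_jn/2$ vertices lie in components with size in $[k,2k)$. For large $n$, with probability at least $(u_j^2/8)^r$, every pair of the offer joins two distinct such components. In that case $N_{\ge2k}$ increases by at least $2k$.

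The length of the phase times this probability is at least $u_{j+1}n/k$. By the Chernoff bound, $N_{\ge2k}\ge u_{j+1}n$ at the end of the phase, except with probability at most $\exp(-\sqrt n/(8k))$. A union bound over the phases gives $\Cmax(G_{tn})\ge2^J$ a.a.s.
\end{proof}

\section{A small giant component can be removed}\label{secimprove}

\subsection{Cautious strategies}
The \emph{product rule} keeps the first pair of the offer that minimises the product of the component sizes of its two ends. The \emph{sum rule} does the same with the sum. Let $p^\times_G$ and $p^+_G$ be the laws of the pairs kept by these rules when the current graph is $G$.

\begin{defi}
A strategy is \emph{$\Lambda$-cautious} if, for every $i$, the conditional law given $\F_i$ of the pair kept in round $i+1$ is at most $\Lambda\min(p^\times_{G_i},p^+_{G_i})$ at every point of $\Omega$.
\end{defi}

Theorem \ref{improve} follows from two propositions. The first says that every strategy contains a cautious one that is almost as fast.

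\begin{prp}\label{thin}
Let $0<\delta<\frac12$ and $\gamma=(1-2\delta)^{r-1}$. For every strategy, with graphs $(G_i)$, there are a $\delta^{1-r}$-cautious strategy, with graphs $(G'_i)$, and a coupling such that a.a.s.\ $G'_{t'n}\subset G_{tn}$ whenever $t'<\gamma t$.
\end{prp}

The second says that, for a cautious strategy, a weak tail bound on finitely many sizes is enough.

\begin{prp}\label{small}
Let $\Lambda,M\ge1$ and $t\le2$, and set
\[D=2\cdot16^r\Lambda M,\qquad B=2e^{2D},\qquad K=\lceil B^2\rceil.\]
Assume that, under a $\Lambda$-cautious strategy, the graph $G=G_{tn}$ a.a.s.\ satisfies
\begin{equation}\label{tail}
N_{\ge k}(G)\le(M/k)^{1/q}\,n\qquad\text{for }1\le k\le K.
\end{equation}
Then a.a.s.\ $\Cmax(G_{tn})=O((\ln n)^{1/a})$.
\end{prp}

\begin{proof}[Proof of Theorem \ref{improve}]
Take $\delta=\eps/(16r)$, $\Lambda=\delta^{1-r}$ and $M=2^{r+3}/\eps$. Then $7D=C\eps^{-r}$ for a constant $C=C(r)$, and $e^{-7D}<1/(2K)$. Since $\gamma\ge1-\eps/8$, we have $\gamma t>t-\eps/2$. Proposition \ref{thin} gives a $\Lambda$-cautious strategy for which a.a.s.
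\begin{equation}\label{nogiant}
\Cmax(G'_{(t-\eps/2)n})<n/(2K).
\end{equation}
For each $k\le K$, apply Lemma \ref{sprinkle} to this strategy with $u=(M/k)^{1/q}\ge1/K$. The lemma needs $2^{r+1}n/M=\eps n/4$ rounds. Hence \eqref{nogiant} implies that $G'_{(t-\eps)n}$ a.a.s.\ satisfies \eqref{tail}, and Proposition \ref{small} applies.
\end{proof}

\subsection{Proof of Proposition \ref{thin}}
Call a measure $\nu$ on $\Omega$ \emph{sufficient} if $\nu(A)\ge\pi(A)^r$ for every $A\subset\Omega$. The law of a pair selected from an offer is always sufficient, because the whole offer lies in $A$ with probability $\pi(A)^r$. The converse is a form of Border's theorem on auctions \cite{Bor}.

\begin{lem}\label{flow}
If $\nu$ is sufficient, there is a randomised way of selecting a pair from the offer such that the law of the selected pair is at most $\nu$.
\end{lem}
\begin{proof}
Join a source to each offer by an arc whose capacity is the probability of that offer. Join each offer to its pairs with infinite capacity, and each pair $e$ to a sink with capacity $\nu(e)$. Consider a finite cut, and let $A$ be the set of pairs on the source side. All offers outside $A^r$ are on the sink side, so the cut has capacity at least $1-\pi(A)^r+\nu(A)\ge1$. There is thus a flow of value $1$. Given an offer, select a pair in proportion to the flow that it receives from this offer.
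\end{proof}

The next lemma lets the player comply with several rules at once.

\begin{lem}\label{minimum}
Let $p_0,p_1,p_2$ be sufficient, and let $\delta_0,\delta_1,\delta_2$ be positive with sum $1$. Then the pointwise minimum $\nu=\min_j\delta_j^{1-r}p_j$ is sufficient.
\end{lem}
\begin{proof}
Partition $A$ into sets $A_j$ on which the $j$th term attains the minimum. By Jensen's inequality,
\[\nu(A)=\sum_j\delta_j^{1-r}p_j(A_j)\ge\sum_j\delta_j\Bigl(\frac{\pi(A_j)}{\delta_j}\Bigr)^r\ge\pi(A)^r.\qedhere\]
\end{proof}

The new player privately builds a sequence $f_1,f_2,\dots$ of pairs, with the law of the sequence kept by the given strategy. Only some of these pairs come from real rounds.

Suppose that $f_1,\dots,f_i$ are built and that the real graph is $G'$. Let $p$ be the conditional law of the next pair kept by the given strategy, knowing that it has kept $f_1,\dots,f_i$. This law is sufficient. By Lemma \ref{minimum} with weights $(1-2\delta,\delta,\delta)$, and by Lemma \ref{flow}, there is a way of selecting whose law $p'$ satisfies
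\[p'\le\min\bigl(\gamma^{-1}p,\ \delta^{1-r}p^\times_{G'},\ \delta^{1-r}p^+_{G'}\bigr).\]
The player tosses an independent coin.
\begin{itemize}
\item With probability $\gamma$, the next real round is played with this way of selecting. The selected pair is added to $G'$ and becomes $f_{i+1}$.
\item Otherwise no real round is played, and $f_{i+1}$ is drawn privately from the probability measure $(p-\gamma p')/(1-\gamma)$.
\end{itemize}
This defines a $\delta^{1-r}$-cautious strategy. Given everything that precedes the toss, $f_{i+1}$ has law $p$. We may therefore take $G_i$ to be the graph with edges $f_1,\dots,f_i$. The number of real rounds among the first $\lfloor tn\rfloor$ tosses is binomial with parameter $\gamma$, so it a.a.s.\ exceeds $t'n$. In that case $G'_{t'n}\subset G_{tn}$. \qed

\subsection{Proof of Proposition \ref{small}}
Let $X$ be the size of the component of a uniform vertex of $G_i$, and let $\langle\cdot\rangle_i$ denote the average over this vertex. The susceptibility is $\chi_i=\langle X\rangle_i$. Set
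\[C_1=(a+3)2^{a+2},\qquad R=2C_1\Lambda r4^{r-1}(B+1),\qquad\lambda_i=\tfrac14e^{-Ri/n}.\]
The decay of $\lambda_i$ will pay for the growth of the components, like the shrinking radius in proofs of the Cauchy--Kovalevskaya theorem. Call $i$ \emph{good} if $G_i$ satisfies \eqref{tail} and
\begin{equation}\label{good}
\chi_i\le B,\qquad\bigl\langle X(e^{\lambda_iX^a}-1)\bigr\rangle_i\le1.
\end{equation}
Finally, let $L=\ln\ln n$, $h_1(x)=x\mathbf 1_{x<L}$, $h_2(x)=x^2$, and
\[U^{(b)}_i=\bigl\langle h_b(X)(e^{\lambda_iX^a}-1)\bigr\rangle_i\qquad(b=1,2).\]

\begin{lem}\label{driftchi}
If $i$ is good, then $\E(\chi_{i+1}\mid\F_i)\le(1+D/n)\chi_i$.
\end{lem}
\begin{lem}\label{driftU}
If $i$ is good, then $\E(U^{(b)}_{i+1}\mid\F_i)\le U^{(b)}_i$ for $b=1,2$.
\end{lem}

We first deduce the proposition. Let $m=\lfloor tn\rfloor$. If $i\le m$ is good, the second inequality in \eqref{good} gives
\begin{equation}\label{size}
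\Cmax(G_i)^a\le4e^{2R}\ln(n+1).
\end{equation}
It thus suffices to show that $m$ is a.a.s.\ good. Let $\sigma$ be the minimum of $m$ and the first index that is not good. When stopped at $\sigma$, the processes $e^{-Di/n}\chi_i$, $U^{(1)}_i$ and $U^{(2)}_i$ are nonnegative supermartingales. The first starts at $1$, and the others at $e^{1/4}-1<\frac13$.

The first two have increments at most $n^{-1+o(1)}$ in absolute value, by \eqref{size} and by the choice of $L$ respectively. The Azuma--Hoeffding inequality shows that a.a.s.\ $\chi_\sigma\le2e^{2D}=B$ and $U^{(1)}_\sigma\le\frac12$. Markov's inequality shows that a.a.s.\ $U^{(2)}_\sigma\le L/2$. Since $x\le h_1(x)+h_2(x)/L$, both inequalities in \eqref{good} then hold at $\sigma$. Condition \eqref{tail} also holds a.a.s.\ at $\sigma$, because $N_{\ge k}$ is nondecreasing in time. So $\sigma$ is a.a.s.\ good, which forces $\sigma=m$. \qed

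\begin{proof}[Proof of Lemma \ref{driftchi}]
Merging components of sizes $x$ and $y$ increases the susceptibility by $2xy/n$. The smallest of the $r$ products in an offer is at most their geometric mean. Comparison with the product rule therefore gives
\begin{equation}\label{geo}
\E(\chi_{i+1}-\chi_i\mid\F_i)\le\frac{2\Lambda}n\langle X^{1/r}\rangle_i^{2r}.
\end{equation}
For $0<y\le K$, condition \eqref{tail} implies
\begin{align*}
\langle X^{1/r}\rangle_i&\le\int_0^y\tfrac1rx^{1/r-1}(M/x)^{1/q}\,dx+\langle X^{1/r}\mathbf 1_{X>y}\rangle_i\\
&\le3M^{1/q}y^{1/r-1/q}+\chi_i\,y^{1/r-1}.
\end{align*}
Take $y=(\chi_i^q/M)^{1/(q-1)}$, which is at most $\chi_i^2\le K$. The right-hand side becomes $4(M\chi_i)^{1/(2r)}$, so \eqref{geo} is at most $D\chi_i/n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{driftU}]
Write $\lambda=\lambda_{i+1}$ and $V=\lambda\langle h_b(X)X^ae^{\lambda X^a}\rangle_i$. We first replace $\lambda_i$ by $\lambda$, and then add the new edge. Since $\lambda_i-\lambda\ge R\lambda/n$, convexity shows that the first operation lowers $U^{(b)}$ by at least $RV/n$. It remains to show that the second raises it by at most $RV/n$ in expectation.

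Consider a pair joining distinct components of sizes $x\ge y$, and put $s=x+y$. The function $g(z)=z^{b+1}(e^{\lambda z^a}-1)$ is convex, and $g'(s)\le(a+3)\lambda s^{a+b}e^{\lambda s^a}$. As $s\le2x$,
\[g(s)-g(x)-g(y)\le yg'(s)\le C_1\lambda x^{a+b}y\,e^{\lambda s^a}.\]
When $b=1$ and $s\ge L$, the merger cannot raise $U^{(1)}$. In all cases, it thus raises $U^{(b)}$ by at most
\begin{equation}\label{jump}
n^{-1}C_1\lambda\,h_b(x)x^ay\,e^{\lambda s^a}.
\end{equation}

Since $2^{a-1}=r$, all nonnegative $z,z'$ satisfy
\begin{equation}\label{convex}
(z+z')^a\le r(z^a+z'^a).
\end{equation}
By \eqref{good} we have $\langle e^{\lambda X^a}\rangle_i\le2$. By \eqref{convex} and Markov's inequality, the two component sizes of a uniform pair add up to at least $s$ with probability at most $4e^{-\lambda s^a/r}$. The sum rule keeps our pair only if it is offered and the other $r-1$ pairs have this property. A $\Lambda$-cautious strategy thus keeps it with probability at most
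\begin{equation}\label{keep}
\Lambda r4^{r-1}n^{-2}e^{-\lambda(1-1/r)s^a}.
\end{equation}
Multiply \eqref{jump} by \eqref{keep}, and use \eqref{convex} in the form $e^{\lambda s^a/r}\le e^{\lambda x^a}e^{\lambda y^a}$. Summing over the pairs, with a factor $2$ for the order of their ends, bounds the expected increase by
\[n^{-1}\,2C_1\Lambda r4^{r-1}\,V\,\langle Xe^{\lambda X^a}\rangle_i.\]
The last average is at most $B+1$ by \eqref{good}, so this is at most $RV/n$.
\end{proof}

\section{The local limit determines the threshold}\label{seclocal}

\subsection{Plans}
We use the differential equations of Spencer and Wormald \cite{SW}, with a rule that may vary in time. Fix $K\ge2$. The \emph{type} of a vertex is the minimum of $K$ and the size of its component. Let $\xi_i\in\mathbb R^K$ list the proportions of the types in $G_i$, and let $\mathbf e_1,\dots,\mathbf e_K$ be the standard basis.

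An offer has a list of types $c\in\{1,\dots,K\}^{2r}$. If its $j$th pair has types $x,y$ and $s=\min(x+y,K)$, set
\[\Delta(c,j)=x(\mathbf e_s-\mathbf e_x)+y(\mathbf e_s-\mathbf e_y).\]
Keeping this pair changes $n\xi_i$ by $\Delta(c,j)$, unless both ends lie in the same component of size less than $K$.

\begin{defi}
A \emph{plan} is a family of probability laws $d_t(\cdot\mid c)$ on $\{1,\dots,r\}$, piecewise constant in $t$. Its \emph{trajectory} is the solution of
\[z(0)=\mathbf e_1,\qquad z'=F(z,d_t):=\sum_c\Bigl(\prod_{l=1}^{2r}z_{c_l}\Bigr)\sum_{j=1}^rd_t(j\mid c)\,\Delta(c,j).\]
Let $\theta_K(t)$ be the infimum of $z_K(t)$ over all plans, and let $\theta(t)=\inf_K\theta_K(t)$.
\end{defi}
Trajectories stay in the probability simplex. There, for the $\ell^1$ norm, $F$ is bounded by $4K$ and is $8rK$-Lipschitz in $z$. The last coordinate of $F$ is nonnegative, so $\theta_K$ and $\theta$ are nondecreasing.

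\begin{lem}\label{transfer}
Fix $K$, $t$ and $\eta>0$.
\begin{enumerate}
\item For every strategy, a.a.s.\ $N_{\ge K}(G_{tn})\ge(\theta_K(t)-\eta)n$.
\item For some strategy, a.a.s.\ $\Cmax(G_{tn})\le(\theta_K(t)+\eta)n$.
\end{enumerate}
\end{lem}
\begin{proof}
Given a strategy, let $d^i(j\mid c)$ be the probability of keeping the $j$th pair in round $i+1$, conditionally on $\F_i$ and on the offer having types $c$. If these types cannot occur, choose this law arbitrarily. Then
\[\E(\xi_{i+1}-\xi_i\mid\F_i)=n^{-1}F(\xi_i,d^i)+O(n^{-2}),\]
and $\xi_{i+1}-\xi_i=O(1/n)$. By the Azuma--Hoeffding inequality, a.a.s.
\[\xi_m=\mathbf e_1+\frac1n\sum_{i<m}F(\xi_i,d^i)+O(n^{-1/3})\qquad\text{for all }m\le tn.\]
On this event, Gronwall's lemma gives $\xi_{\lfloor tn\rfloor}=z(t)+O(n^{-1/3})$, where $z$ is the trajectory of the random plan $\tau\mapsto d^{\lfloor\tau n\rfloor}$. Since $z_K(t)\ge\theta_K(t)$ for every plan, the first claim follows.

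For the second, fix a plan with $z_K(t)<\theta_K(t)+\eta$, and use $d_{i/n}$ in round $i+1$. The same estimates show that $\xi_{\lfloor tn\rfloor}\to z(t)$ in probability. We conclude with $\Cmax\le\max(K,N_{\ge K})$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Define $t_r=\sup\{t\in[0,2]:\theta(t)=0\}$.

Let $0<t<t'<t_r$. Since $\theta(t')=0$, Lemma \ref{transfer} provides a strategy that satisfies the hypothesis of Theorem \ref{improve} at time $t'$, with $\eps=t'-t$. This proves the first assertion.

While $\Cmax\le\ln n$, an offer contains a pair inside a component with probability at most $r\ln n/n$. Under the strategy just found, a.a.s.\ all but $o(n)$ rounds therefore merge two components, so that
\begin{equation}\label{count}
G_{tn}\text{ has }(1-t+o(1))n\text{ components.}
\end{equation}
Hence $t_r\le1$, and by monotonicity $t_r=\sup\{t\ge0:\theta(t)=0\}$.

Now let $t>t'>t_r$ and $u=\theta(t')/2>0$. Choose $K$ with $2^{r+1}/(Ku^q)<t-t'$. For every strategy, Lemma \ref{transfer} gives $N_{\ge K}(G_{t'n})\ge un$ a.a.s., and Lemma \ref{sprinkle} then gives $\Cmax(G_{tn})\ge un/2$ a.a.s. This proves the second assertion. Applied to the Erd\H{o}s--R\'enyi process, it shows that $t_r\ge\frac12$. \qed

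\subsection{Proof of Theorem \ref{local}}
By Lemma \ref{transfer}, the upper limit of the infimum is at most $\theta(t)$. For the lower limit we use \cite[Theorem 2]{RW12}, which covers all our strategies, as they are merging $2r$-vertex rules in the sense of that paper. It states that for every $\eta>0$ there is $K$ such that a.a.s.\ $N_{\ge K}(G_m)<\Cmax(G_m)+\eta n$ for all $m$. With Lemma \ref{transfer}, every strategy thus has $\Cmax(G_{tn})\ge(\theta(t)-2\eta)n$ a.a.s. We apply this to a strategy that is within $1/n$ of the infimum for each $n$.

It remains to compute $t_r$. Let $t\le2$ and $u=K^{-1/(2r)}$, so that $Ku^q=1/u$. Lemmas \ref{transfer} and \ref{sprinkle}, with Theorem \ref{main}, give
\[\theta_K(t)>u\quad\Longrightarrow\quad t_r\le t+2^{r+1}u.\]
If $K$ is so large that $2u\le\exp(-C\eps^{-r})$, then Lemma \ref{transfer} and Theorems \ref{improve} and \ref{main} give
\[\theta_K(t)<2u\quad\Longrightarrow\quad t_r\ge t-\eps.\]
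An approximation of $\theta_K(t)$ within $u/3$ certifies one of the two hypotheses. Doing this on a grid of times locates $t_r$ as accurately as we wish.

Such an approximation is a finite computation. Average a plan over consecutive time intervals of length $1/N$, and round its probabilities to multiples of $1/N$. Since $F$ is linear in $d$, Gronwall's lemma shows that the trajectory moves by $O(1/N)$ on $[0,2]$, with a constant explicit in $r$ and $K$. Only finitely many plans on $[0,2]$ remain, and Euler's scheme approximates their trajectories with an explicit error. \qed

\section{With many choices, the threshold is exponentially close to $1$}\label{secmany}

\subsection{Isolated vertices survive}
Let $\frac12\le t<t_r$, and use the strategy of Theorem \ref{main}. After $\lfloor(1-1/r)n/2\rfloor$ rounds, at least $n/r$ vertices are isolated. Each of them is absent from all further offers up to round $n$ with probability $e^{-r-1}+o(1)$. By the bounded differences inequality, $G_{tn}$ a.a.s.\ has at least $(e^{-r-1}/r-o(1))n$ isolated vertices. Comparing with \eqref{count} gives
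\[1-t_r\ge e^{-r-1}/r,\]
which also holds if $t_r=\frac12$. This is one half of Theorem \ref{many}.

\subsection{A matching strategy}
Fix $0<\eps<1/100$, and let $r$ be large in terms of $\eps$. Set $u=r^{-1/3}$ and $k_j=(1+\eps)^j$. Let $w$ be the least integer with $k_w\ge1/\eps$, and $J$ the largest integer with $k_J\le e^{(1-15\eps)r}$.

The player maintains a subgraph $H$ of the current graph. Until the end of Lemma \ref{stages}, and in its proof, components are those of $H$. \emph{Class $j$} consists of the components with size in $(k_{j-1},k_j]$. The game is played in stages $j=0,1,\dots$, and stage $j$ ends as soon as class $j$ contains at most $un$ vertices, possibly at once. During stage $j$, a component is \emph{late} if its size is at most $k_{j-1}$, and \emph{open} if its size is in $(k_{j-1},4k_j]$.

The player looks at the first $r-1$ pairs of the offer and uses the first available option:
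\begin{enumerate}
\item a pair joining a late component to an open one, the late component being as small as possible;
\item a pair joining two distinct components of class $j$;
\item a pair joining two distinct open components;
\item the $r$th pair, which is kept but not added to $H$.
\end{enumerate}
In options 1--3 the pair is added to $H$, and we call the round a \emph{step}. Each step lowers the number of components by one. Up to the end of stage $j$, all sizes are at most $8k_j$. After that, class $j$ receives no new component.

\begin{lem}\label{stages}
A.a.s., for every $j\le J$, the following hold from the start to the end of stage $j$.
\begin{itemize}
\item[$(\mathrm I_j)$] The late components contain at most $(w+1)un$ vertices, and there are at most $\eps^3n/k_j$ of them.
\item[$(\mathrm{II}_j)$] The excess $\sum_C(|C|-2k_j)_+$, summed over all components, is at most $\eps n$.
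\end{itemize}
\end{lem}
By $(\mathrm I_j)$, the graph $H$ has at most $2n/k_j$ components. By $(\mathrm{II}_j)$, it has at least $(1-\eps)n/(2k_j)$ components, and those larger than $4k_j$ contain at most $2\eps n$ vertices. Together, the two properties show that open components contain at least $(1-3\eps)n$ vertices.

\begin{proof}[End of the proof of Theorem \ref{many}]
Let $t=1-2/k_J$. By $(\mathrm I_J)$, a.a.s.\ at least $tn$ rounds precede stage $J$. While the properties of Lemma \ref{stages} hold, option 4 has probability at most $(6\eps+o(1))^{r-1}\le e^{-2r}$. It is thus a.a.s.\ used at most $2e^{-2r}n$ times in the first $tn$ rounds.

Condition on the first $r-1$ pairs of all offers, and assume that these two events hold. The graph $H$ at round $\lfloor tn\rfloor$ is now determined, and has components of size at most $8k_J$. The edges of option 4 are independent and uniform. Consider chains of $\ell$ distinct oriented edges of option 4, starting in the $H$-component of a given vertex, each edge starting in the $H$-component where the previous one ends. Their expected number is at most $(4e^{-2r}\cdot8k_J)^\ell\le2^{-\ell}$.

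The component of a vertex in $G_{tn}$ therefore has conditional expected size at most $16k_J$, and $\Cmax(G_{tn})=o(n)$ a.a.s. By Theorem \ref{main},
\[1-t_r\le2/k_J\le4e^{-(1-15\eps)r}.\]
Since $\eps$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Proof of Lemma \ref{stages}}
We prove $(\mathrm I_0),(\mathrm{II}_0),(\mathrm I_1),\dots$ in this order. The number of stages and the component sizes are bounded as $n\to\infty$. Each a.a.s.\ statement below follows from the Azuma--Hoeffding inequality, applied to the process stopped when an earlier property fails. Property $(\mathrm I_0)$ holds because nothing is late in stage $0$.

\paragraph{Property $(\mathrm{II}_j)$.}
Consider the stages from $\max(0,j-w+1)$ to $j$. When they start, all sizes are at most $\max(1,8k_{j-w})\le2k_j$, so the excess is zero. There are then at most $2n/k_{j-w+1}\le2n/(\eps k_j)$ components, which bounds the number of steps in these stages.

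A merger raises the excess by at most the smaller of the two sizes. Option 2 does not raise it at all. Option 1 raises it by at most the number of vertices that cease to be late. There are at most $(w+1)un$ late vertices at first, and at most $un$ more after each stage. So option 1 contributes at most $(2w+1)un$.

In any round, option 2 is unavailable with probability at most $(1-u^2+o(1))^{r-1}\le u$. A step thus uses option 3 with probability at most $u$. Hence a.a.s.\ at most $3un/(\eps k_j)$ steps use it, and each contributes at most $4k_j$. The excess is at most $(2w+1+12/\eps)un$, which is below $\eps n$ for large $r$.

\paragraph{Property $(\mathrm I_j)$.}
It suffices to consider the start of stage $j$. Each class $i$ with $j-w\le i<j$ contains at most $un$ vertices. Together, these classes contain at most $wun$ vertices, and at most $wun/k_{j-w-1}\le\eps^3n/(2k_j)$ components.

Now fix $0\le i\le j-w-1$. The number of steps in stages $i+1$ to $j-1$ is at least
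\[\frac{(1-\eps)n}{2k_i}-\frac{2n}{k_{j-1}}\ge\frac{(1-5\eps)n}{2k_i}.\]
Let $Y$ be the number of vertices in components of size at most $k_i$. It does not increase during these steps. While $Y\ge\eps n/r$, a step absorbs such a component with probability at least $1-(1-\eps/r)^{r-1}\ge\eps/2$. By $(\mathrm I_{i+1})$ there are at most $\eps^3n/k_i$ such components. So a.a.s.\ $Y<\eps n/r$ after $\eps n/(2k_i)$ steps.

From then on, let $Z$ be the number of vertices in class $i$. Suppose that one of the $r-1$ pairs joins class $i$ to an open component, and that the others avoid all components of size at most $k_i$. Then $Z$ decreases by at least $k_{i-1}$. This event has probability at least
\[(r-1)\cdot2(Z/n)(1-3\eps)\cdot(1-2\eps)\ge2(r-1)(1-5\eps)Z/n.\]
After the remaining $(1-6\eps)n/(2k_i)$ steps, a.a.s.
\[\frac Zn\le\exp\Bigl(-\frac{(r-1)(1-5\eps)(1-6\eps)}{1+\eps}\Bigr)+o(1)\le e^{-(1-13\eps)r}.\]
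There are at most $J=O(r/\eps)$ such classes, and $k_j\le e^{(1-15\eps)r}$. For large $r$ they contain at most $un/k_j$ vertices in total, and so at most that many components. Adding the two groups of classes gives $(\mathrm I_j)$. \qed

\end{document}
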